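\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{The Onset of Winner-Take-All among Many Competing Web Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We locate the transition to a winner-take-all market in the
Maurer--Huberman model of $n$ web sites with independent Gaussian
competition strengths of mean $\bar\gamma$ and standard deviation
$\sigma$. We prove that a large market has a critical mean, close to
$1+\sigma\sqrt{2\log n}$ and computable from its coefficients, above
which almost every initial condition produces a single winner. Below it
an open set of initial conditions produces none. If $c$ is the expected
number of rivals able to invade a given monopoly and $q=1-e^{-c}$, the
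probability that the market is winner-take-all tends to
$\exp(-c-c^2/2+q+q^2/2)$. The result concerns the full nonlinear
dynamics, and differs from what the stability of the equilibria would
suggest.

\end{abstract}

\newpage

\section{Introduction}

Web sites that offer similar services draw on a common pool of visitors,
and the contest among them often ends with most of the traffic in one
place. Maurer and Huberman \cite{MH} explained this concentration with a
Lotka--Volterra model. For two sites, and for any number of identical
sites, their linear stability analysis shows that a shared market gives
way abruptly to monopolies as competition grows. For sites with random
competition strengths they relied on numerical work with sixteen
competitors. They found a single winner when the mean strength is large,
and an intermediate range with multiple equilibria, cycles and apparent
chaos. This leaves open where the intermediate range ends, and whether
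a winner must emerge beyond it.

Later work has approached these questions from several sides. L\'opez
and Sanju\'an \cite{LS} drew market strategies from a further stability
analysis of the model. In ecology, Bunin \cite{Bunin} obtained the phase
diagram of the same equations for weak random interactions, and Bizeul
and Najim \cite{BN} found the threshold for an equilibrium in which every
competitor is present; see \cite{Akjouj} for a review. For strong
interactions, Fried, Shnerb and Kessler \cite{FSK} counted alternative
stable states. The closest study is that of Mallmin, Traulsen and
De~Monte \cite{MTD}. Their simulations show a sector of the
$(\bar\gamma,\sigma)$ plane in which a single species dominates, next to
a region with many attractors which they describe as mostly uncharted.
We know of no derivation of the boundary of this sector for the global
dynamics. Classical extinction criteria such as Zeeman's \cite{Zeeman}
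produce one competitor that wins from every starting point, whereas here
a positive fraction of the sites are possible winners.

In this paper we determine that boundary for large markets, along with
the limit law of its fluctuations. Only two structures turn out to stand
in the way of a winner: two sites that invade each other, and a cycle in
which each site is followed by its fastest invader. When the last of
these disappears, almost every trajectory converges to a monopoly. This
is so even though a positive fraction of the monopolies are unstable and
other cycles of invasions may remain. The transition takes place at
$\bar\gamma-1\sim\sigma\sqrt{2\log n}$, well before all monopolies become
stable at $\bar\gamma-1\sim2\sigma\sqrt{\log n}$.

Several of our tools come from game dynamics. The reduction to a
replicator equation and the computation of volumes in logarithmic
coordinates are classical \cite{EA,HS}. Cheung and Piliouras \cite{CP}
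compared expanding volumes with a polynomial upper bound to drive
learning algorithms toward pure strategies, and we use the same
comparison. The relation between long replicator orbits and piecewise
linear best-response paths is developed in \cite{GH,HSV}. Biggar and
Papadimitriou \cite{BP} recently used it to test whether a given cycle is
stable, and Rodrigues \cite{Rodrigues} studied the preference of orbits
near an attracting heteroclinic network for its most unstable
directions. Best-reply cycles were shown numerically to predict
non-convergence in random games \cite{Pangallo}, and their statistics
under best-response dynamics are studied in \cite{KLZ}. The main new step
here is a proof that, in the random market, no other behavior can attract
a set of positive volume.

Section 2 sets up the model and states the result, and section 3 shows
the two obstructions in the smallest markets. Section 4 gives conditions
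for and against the emergence of a winner when the coefficients are
fixed. Section 5 applies them to many sites with random coefficients and
extends the result to positively correlated competition. We close with
the implications and limits of the analysis.

\section{The Model}

Let $f_i$ be the fraction of the population that uses site $i$. As in
the random markets of \cite{MH}, all growth rates and capacities equal
one, so that
\begin{equation}
\frac{\dd f_i}{\dd t}=f_i\Big(1-f_i-\sum_{j\ne i}\gamma_{ij}f_j\Big),
\qquad \gamma_{ij}=\bar\gamma-\sigma\xi_{ij},
\label{lv}
\end{equation}
where the $\xi_{ij}$, $i\neq j$, are independent standard normal
variables. The monopoly of site $i$ is the unit vector $e_i$. We call
the market \emph{winner-take-all} if $f(t)$ converges to a monopoly for
Lebesgue-almost every positive initial condition. The winner may depend
on that condition.

It is useful to pass to the market shares $x_i=f_i/S$, where
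$S=\sum_jf_j$. Define a number $h$ and a matrix $B$ by
\begin{displaymath}
h=\frac{\bar\gamma-1}{\sigma},\qquad
b_{ij}=\frac{1-\gamma_{ij}}{\sigma}=\xi_{ij}-h\quad(i\ne j),\qquad b_{ii}=0.
\end{displaymath}
In the time variable given by $\dd t'=\sigma S\,\dd t$, equation
(\ref{lv}) becomes
\begin{equation}
\dot x_i=x_i\big((Bx)_i-x\cdot Bx\big),
\label{rep}
\end{equation}
together with $\sigma\dot S=1-S(1-\sigma\,x\cdot Bx)$. The equation for
$S$ is linear. Its solution is positive for all $t'\ge0$, and tends to
$1$ if $x\to e_i$. Hence $f\to e_i$ if and only if $x\to e_i$. From now
on we work with (\ref{rep}) on the simplex and drop the prime on the
time. The parameters enter only through $h$.\footnote{In particular
$\sigma>0$ is arbitrary and may depend on $n$. If $\sigma\sqrt{\log n}$ is
small, all $\gamma_{ij}$ are positive near the transition with
probability tending to one, but our arguments do not need this.}
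Throughout, we leave out the finitely many values of $h$ at which an
off-diagonal $b_{ij}$ vanishes.

The eigenvalues of (\ref{rep}) at $e_i$ are the numbers $b_{ji}$,
$j\ne i$. We say that $j$ \emph{invades} $i$, and draw an arrow $i\to j$,
if $b_{ji}>0$. A monopoly with no invader is asymptotically stable. A
monopoly with an invader $j$ is not the limit of any positive solution,
because $x_j/x_i$ increases near it.

Paths and cycles of arrows will always be directed and have no repeated
sites. A cycle $i\to j\to i$ is a \emph{reciprocal pair}. Let $\psi(i)$
be the site $j\neq i$ with the largest $\xi_{ji}$, which is the fastest
invader of $i$ whenever $i$ has an invader. A cycle of at least three
arrows, all of the form $i\to\psi(i)$, is a \emph{succession cycle}.
Since arrows disappear as $h$ grows and $\psi$ does not depend on $h$, a
reciprocal pair or a succession cycle is present exactly when $h<h_*$,
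where
\begin{equation}
h_*=\max\Big\{\max_{i<j}\min(\xi_{ij},\xi_{ji}),\
\max_{C}\min_{i\in C}\xi_{\psi(i)\,i}\Big\}
\label{hstar}
\end{equation}
and $C$ runs over the periodic orbits of the map $\psi$.

Write $Q(h)=\Prob(\xi_{12}>h)$, and say that an event holds \emph{with
high probability} if its probability tends to one as $n\to\infty$. Our
main result consists of the following two statements.

\begin{quote}
{\bf (I)} \emph{Fix $\varepsilon>0$. With high probability, the market is
winner-take-all for all $h\ge h_*+\varepsilon/\sqrt{\log n}$, while for
all $h\le h_*-\varepsilon/\sqrt{\log n}$ there is a nonempty open set of
initial conditions from which it does not converge to a monopoly.}

{\bf (II)} \emph{As $n\to\infty$, uniformly in $h$, both
$\Prob(h_*\le h)$ and the probability that the market is winner-take-all
at $h$ equal $F(nQ(h))+o(1)$, where}
\begin{equation}
F(c)=\exp\Big(-c-\frac{c^2}{2}+q+\frac{q^2}{2}\Big),\qquad q=1-e^{-c}.
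\label{law}
\end{equation}
\end{quote}

\noindent With $L=\sqrt{2\log n}$ and $c_*=nQ(h_*)$, the usual expansion
of the normal tail then places the critical mean competition at
\begin{displaymath}
\bar\gamma_*=1+\sigma\Big(L-\frac{\log\log n+\log4\pi}{2L}
-\frac{\log c_*+o(1)}{L}\Big),\qquad \Prob(c_*\ge c)\to F(c),
\end{displaymath}
where the error term tends to zero in probability. The critical value of
$h$ thus varies from one market to another on the scale $1/L$. Within a
single market the change occurs on a smaller scale still.

\section{Two and Three Sites}

The role of reciprocal pairs is visible when only sites $i$ and $j$ are
present. Equation (\ref{rep}) then reads
\begin{displaymath}
\frac{\dd}{\dd t}\log\frac{x_j}{x_i}=b_{ji}x_i-b_{ij}x_j ,
\end{displaymath}
which gives the familiar outcomes:

\begin{center}
\begin{tabular}{cc}
arrows & outcome\\
\hline\hline
none & either site can win\\
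$i\to j$ only & site $j$ wins\\
$i\to j$ and $j\to i$ & the sites share the market
\end{tabular}
\end{center}

\noindent In the last case the equilibrium is the duopoly
\begin{equation}
x_i=\frac{b_{ij}}{b_{ij}+b_{ji}},\qquad x_j=\frac{b_{ji}}{b_{ij}+b_{ji}},
\label{duo}
\end{equation}
at which $x\cdot Bx>0$. In a larger market its other eigenvalues are
$(Bx)_l-x\cdot Bx$ for $l\ne i,j$. It is therefore linearly stable
provided that
\begin{equation}
x_i\xi_{li}+x_j\xi_{lj}<h\qquad\textrm{for all } l\ne i,j.
\label{duostable}
\end{equation}

The second obstruction appears with three sites and only the arrows
$1\to2\to3\to1$. Every contest between two of the sites has a winner.
The full market has none, since each monopoly has an invader. When
losing sites decline faster than invaders grow, the lead rotates forever
and the reigns grow geometrically in length \cite{ML}.

In a large market such a cycle may have exits, because its members can
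have other invaders. The following picture, which serves only as
motivation, suggests when an exit is taken. Near the transition a
typical $b_{ij}$ is close to $-h$, while the positive ones are of order
$1/h$. Each reign is then much longer than all earlier ones together. The
invaders of a new leader were all suppressed at about the same rate
during the preceding reign, so they start level and the fastest of them
takes over. The picture fails at some sites of a large market, and it
assumes that there is a leader at all. The next two sections deal with
both difficulties.

\section{Competition with fixed coefficients}

In this section $n$ is fixed and $B$ is any matrix with zero diagonal and
nonzero off-diagonal entries. Inequalities between vectors are read
componentwise.

\subsection{Emergence of a winner}

Call an arrow $i\to j$ a \emph{handover} if there is a vector $u\ge0$,
$u\neq0$, with
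\begin{equation}
Bu\le0,\qquad (Bu)_i=(Bu)_j=0.
\label{handover}
\end{equation}
One can think of $u$ as the traffic accumulated by each site up to the
moment when $j$ takes the lead from $i$. We will prove the following
criterion.

\begin{quote}
{\bf (A)} \emph{Suppose that no cycle consists of handovers, and that
there are weights $d_i>0$ with}
\begin{equation}
b_{ij}d_j+b_{ji}d_i<0\qquad\textrm{for all } i\ne j.
\label{weights}
\end{equation}
\emph{Then the market is winner-take-all.}
\end{quote}

We may take all $d_i=1$. Indeed, the shares $\tilde x_j$ proportional to
$x_j/d_j$ obey (\ref{rep}) with the matrix $(b_{ij}d_j)$, after the speed
is changed by a factor bounded away from zero and infinity. This
substitution preserves arrows, handovers, monopolies and sets of measure
zero. For some $\mu>0$ we then have
\begin{displaymath}
w(x):=-x\cdot Bx\ \ge\ \mu\Big(1-\sum_ix_i^2\Big)\ \ge\
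\mu\,(1-\max_ix_i).
\end{displaymath}
The vector field (\ref{rep}) is smooth and vanishes at the monopolies, so
$|\dot x|\le Cw(x)$ for a constant $C$. Thus the increments of
$J(T)=\int_0^Tw(x(t))\,\dd t$ bound the distance travelled by an orbit.

We first show that $J$ grows slowly. In the coordinates
$z_l=\log(x_l/x_n)$, $l<n$, the equations are $\dot z_l=(Bx)_l-(Bx)_n$.
Since $\partial x_m/\partial z_l=x_m(\delta_{ml}-x_l)$, their divergence
is
\begin{displaymath}
\sum_{l,m=1}^n(b_{lm}-b_{nm})\,x_m(\delta_{ml}-x_l)=-x\cdot Bx=w(x),
\end{displaymath}
where we have included the vanishing terms with $l=n$. The velocity
$\dot z$ is bounded, so the image at time $T\ge1$ of a cube $U$ has volume
at most $C_UT^{n-1}$. By Liouville's formula,
$\int_Ue^{J(T)}\dd z\le C_UT^{n-1}$. The sum
$\sum_{T=1}^\infty T^{-n-1}e^{J(T)}$ is therefore integrable over every
cube. It follows that for almost every initial condition
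\begin{equation}
J(T)\le(n+1)\log T\qquad\textrm{for all large integers } T.
\label{logbound}
\end{equation}

Fix such an orbit. Let $b_{\min}$ and $b_{\max}$ be the smallest and
largest of the $|b_{ij}|$, $i\ne j$, and choose an integer
$\Theta>(1+b_{\max}/b_{\min})^n$. By (\ref{logbound}), infinitely many
powers $T$ of $\Theta$ satisfy
\begin{displaymath}
J(\Theta T)-J(T)\le(n+2)\log\Theta .
\end{displaymath}
For these $T$ the functions $s\mapsto x(Ts)$ have uniformly bounded
variation on $[1,\Theta]$. By Helly's selection theorem, a subsequence
converges pointwise to a function $y(s)$ of bounded variation. Moreover
\begin{displaymath}
\int_1^\Theta w(y(s))\,\dd s=\lim\frac{J(\Theta T)-J(T)}{T}=0,
\end{displaymath}
so $y(s)$ is a monopoly for almost every $s$. As the variation is finite,
$[1,\Theta]$ splits into finitely many intervals of positive length, on
each of which $y$ equals a single $e_i$ almost everywhere. We call such
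an interval a reign of $i$, and merge adjacent reigns of the same site.

Along a further subsequence, $T^{-1}\int_0^{Ts}x(t)\,\dd t$ converges on
$[1,\Theta]$ to a Lipschitz function $u(s)\ge0$ with $\sum_lu_l(s)=s$ and
$u'=y$ almost everywhere. Integrating (\ref{rep}) gives
\begin{displaymath}
\log x_l(Ts)=\log x_l(0)+\Big(B\int_0^{Ts}x(t)\,\dd t\Big)_l+J(Ts).
\end{displaymath}
Hence $T^{-1}\log x_l(Ts)\to(Bu(s))_l$. This shows that $Bu(s)\le0$ for
all $s$, and that $(Bu(s))_i=0$ throughout a reign of $i$, including its
endpoints.

Suppose that a reign of $i$ is followed by a reign of $j$. At their
common endpoint (\ref{handover}) holds. Just before it, $(Bu)_j$ is
nonpositive and has slope $b_{ji}\neq0$, so $b_{ji}>0$. Every change of
leader is therefore a handover. Since handovers form no cycle, there are
at most $n$ reigns.

Finally, if $i$ reigns on $[s,s']$ and has an invader $j$, then
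\begin{displaymath}
0\ge(Bu(s'))_j\ge-b_{\max}\,s+b_{\min}\,(s'-s),
\end{displaymath}
so $s'/s\le1+b_{\max}/b_{\min}$. By the choice of $\Theta$, this cannot
hold for all the reigns. Some reign thus belongs to a site $i$ with no
invader. The orbit comes arbitrarily close to the asymptotically stable
point $e_i$, and so converges to it. This proves (A).

\subsection{Endless turnover}

We next give conditions under which a cycle holds on to an open set of
orbits in spite of its exits. Label the cycle $1\to2\to\cdots\to k\to1$,
with $k\ge3$. Read the position $r$ on it modulo $k$, and put
$a_r=b_{r+1,r}>0$.

\begin{quote}
{\bf (B)} \emph{Suppose that $h\ge1000$, that all $|b_{lm}|\le3h$, and
that for each $r$ on the cycle}
\begin{equation}
\begin{array}{ll}
a_r\le1, & \\[2pt]
b_{lr}\le(1-2/\sqrt h)\,a_r & \textrm{for all } l\ne r,r+1,\\[2pt]
|b_{lr}+h|\le\sqrt h/2 & \textrm{for every invader $l$ of $r+1$.}
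\end{array}
\label{cyc}
\end{equation}
\emph{Then a nonempty open set of orbits has all of $e_1,\ldots,e_k$ as
limit points.}
\end{quote}

The last condition excludes $l=r$, because $b_{rr}=0$. Hence
$b_{r,r+1}<0$.

Define the depth of site $l$ as $D_l(x)=\log(\max_mx_m/x_l)$. Consider
solutions $x^\nu$ and scales $T_\nu\to\infty$ such that
$D(x^\nu(0))/T_\nu$ converges. The functions $D(x^\nu(T_\nu s))/T_\nu$ are
uniformly Lipschitz in $s$. Along a subsequence they converge locally
uniformly to a path $D(s)$ with $\min_lD_l(s)=0$, while $x^\nu(T_\nu s)$
converges weakly on bounded intervals to a function $y(s)$ with values in
the simplex. For almost every $s$,
\begin{displaymath}
(D_l-D_m)'=(By)_m-(By)_l,\qquad y_l=0\ \textrm{ if } D_l>0.
\end{displaymath}
Two rules follow. While $D_r$ is the only vanishing depth,
$D_l'=-b_{lr}$ for all $l$. Near a time at which exactly $D_r$ and
$D_{r+1}$ vanish,
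$(D_r-D_{r+1})'=a_ry_r-b_{r,r+1}y_{r+1}>0$, so immediately afterwards
$D_{r+1}$ is the only vanishing depth.

For a number $\delta\in(0,1)$ to be chosen below, let $K_r$ be the compact
set of vectors $D$ such that
\begin{displaymath}
D_r=0,\qquad \delta\le D_l\le7h\ \ (l\ne r),\qquad
|D_l-h|\le\sqrt h\ \ \textrm{if $l$ invades $r$}.
\end{displaymath}
Start a limiting path at $D\in K_r$, and put
$\tau=D_{r+1}/a_r\ge h/2$. If $l\neq r$ does not invade $r$, then
$D_l/\tau-b_{lr}\ge|b_{lr}|$. If $l\ne r+1$ invades $r$, then
\begin{displaymath}
\frac{D_l}{\tau}-b_{lr}\ \ge\
a_r\Big(\frac{\sqrt h-1}{\sqrt h+1}-1+\frac{2}{\sqrt h}\Big)>0 .
\end{displaymath}
So $r+1$ is the first site to join $r$ at depth zero, at time $\tau$. All
other depths are then at least $\delta_0\tau$, where $\delta_0>0$ does
not depend on $D$, $r$ or $\delta$.

Choose $\kappa>0$ with $3h\kappa\le\min(1,\delta_0/2)$. By the two rules,
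the path at time $(1+\kappa)\tau$ is at $\tau\hat D$, where
\begin{displaymath}
\hat D_l=D_l/\tau-b_{lr}-\kappa\,b_{l,r+1}.
\end{displaymath}
Here $\hat D_{r+1}=0$ and $\hat D_r=\kappa|b_{r,r+1}|$, and the other
entries are at least $\delta_0/2$. Take $\delta$ smaller than
$\delta_0/2$ and than every $\kappa|b_{r,r+1}|$. Since $D_l/\tau\le14$,
we have $\hat D_l\le15+3h<7h$. For an invader $l$ of $r+1$, we also have
$|\hat D_l-h|\le15+\sqrt h/2<\sqrt h$. Thus $\hat D$ satisfies all the
inequalities defining $K_{r+1}$ strictly.

It follows that there is a $T_0$ with the following property. If a
solution has $D(x)\in TK_r$ with $T\ge T_0$, then after a further time of
at least $T$ it has $D(x)\in T'K_{r+1}$ for some $T'\ge2T$. For a
sequence of counterexamples with $T_\nu\to\infty$ would have a limiting
path as above. Along the convergent subsequence, site $r+1$ would have
the largest share at time $(1+\kappa)\tau T_\nu$ for large $\nu$, and the
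depths would lie in $\tau T_\nu K_{r+1}$, a contradiction.

The set of $x$ with $D(x)\in T_0K_1$ has nonempty interior, and the
property can be applied repeatedly to each of its points. A state with
$D(x)\in TK_r$ has $x_l\le e^{-\delta T}$ for all $l\neq r$, and $T$ at
least doubles at every step. This proves (B).

\section{Many sites}

We return to random coefficients. Fix $c>0$ and define $h_0=h_0(c)$ by
$nQ(h_0)=c$, so that $h_0^2\sim2\log n$. Unless another value of $h$ is
named, the matrix $B$ and its arrows are taken at $h_0$. Each arrow is
then present independently with probability $p=c/n$.

Let $\varphi$ be the normal density. We use the elementary facts that,
for $h,s\ge0$,
\begin{equation}
Q(h)\le e^{-h^2/2},\qquad Q(h+s)\le e^{-hs}Q(h),
\label{tail}
\end{equation}
and that $\varphi(h)\sim hQ(h)$ as $h\to\infty$. In particular, given
that $i\to j$, the variable $h_0b_{ji}$ has mean at most one and
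converges in law to a standard exponential variable.

We also use the sparseness of the arrows. For fixed $v$, the expected
number of sets of $v$ sites carrying at least $v+1$ arrows is
$O(n^vp^{v+1})=O(1/n)$. With high probability, therefore, no set of sites
of a given bounded size carries more arrows than it has sites.

\subsection{The critical value}

Let $X_2$ count the reciprocal pairs, and for $k\ge3$ let $X_k$ count the
succession cycles of length $k$. A site has an invader with probability
$\bar q=1-(1-p)^{n-1}\to q=1-e^{-c}$. By symmetry, the arrow $i\to j$ is
present with $j=\psi(i)$ with probability $\pi_1=\bar q/(n-1)$. This
event involves only column $i$ of $B$, and the columns are independent.
Hence $\E X_2\to c^2/2$, and $\E X_k\to q^k/k$ for $k\geq3$.

Joint factorial moments of the $X_k$ count tuples of distinct cycles.
Cycles on disjoint sets of sites occur independently. If two cycles of a
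tuple share a site, the union of the tuple has more arrows than sites, so
such tuples contribute $O(1/n)$. The factorial moments thus converge to
those of independent Poisson variables, which implies convergence in law
for any finite collection of the $X_k$ \cite[Chapter 6]{JLR}. Long cycles
are controlled by the bound $\E X_k\le\bar q^{\,k}$, valid for all
$k\ge3$. We conclude that
\begin{equation}
\Prob(h_*\le h_0)\ \to\
\exp\Big(-\frac{c^2}{2}-\sum_{k\ge3}\frac{q^k}{k}\Big)=F(c),
\label{poisson}
\end{equation}
where we used $\sum_{k\ge1}q^k/k=-\log(1-q)=c$.

\subsection{Above the transition}

We now verify the two hypotheses of (A), in order to show the following.

\begin{quote}
{\bf (C)} \emph{With high probability, if $h_*\le h_0$ then the market is
winner-take-all for every $h\ge h_0$.}
\end{quote}

\paragraph{The weights.} Suppose there is no reciprocal pair. Condition
(\ref{weights}) is automatic for two sites with no arrow between them.
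For an arrow $i\to j$ it says that $d_j>g_{ij}d_i$, where
$g_{ij}=b_{ji}/|b_{ij}|$. These inequalities can be solved if the product
of the $g_{ij}$ around every cycle is less than one. To see this, enlarge
all $g_{ij}$ slightly while keeping that property. Then let $d_j$ be the
largest product along a path ending at $j$, counting the empty path as
having product one.

A cycle of length $k\ge3$ and its reverse involve $2k$ independent
entries of $B$. By Jensen's inequality,
$\E\max(b_{ji},0)^{1/2}\le p\,h_0^{-1/2}$. Since
$\varphi\le(2\pi)^{-1/2}$, we also have
$\E|b_{ij}|^{-1/2}\le1+4(2\pi)^{-1/2}<3$. Apply Markov's inequality to
the square root of the product and sum over cycles. The probability that
some cycle of length at least three has product at least one is at most
\begin{displaymath}
\sum_{k\ge3}\big(3c\,h_0^{-1/2}\big)^k\to0 .
\end{displaymath}
So, with high probability, weights exist whenever there is no reciprocal
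pair. The same weights work for all larger $h$.

\paragraph{Blocking the slower invaders.} Fix $\lambda\in(1,2]$. Call an
arrow $i\to j$ \emph{fast} if $\lambda b_{ji}\ge b_{li}$ for all $l$. The
probability $\pi_\lambda$ that a given arrow is present and fast
satisfies
\begin{eqnarray*}
n\pi_\lambda&=&n\int_0^\infty\varphi(h_0+b)
\big(1-Q(h_0+\lambda b)\big)^{n-2}\,\dd b\\
&\to&q_\lambda:=\int_0^\infty c\,e^{-v}\exp(-c\,e^{-\lambda v})\,\dd v,
\end{eqnarray*}
by the substitution $b=v/h_0$ and dominated convergence. As $\lambda$
decreases to $1$, $q_\lambda$ decreases to $q<1$. We take $\lambda$ so
close to $1$ that $q_\lambda<1$.

Put $A=3/(\lambda-1)\ge3$. For distinct sites $i,j,l$, define
\begin{equation}
Z_m=b_{lm}-\lambda b_{jm}-A\,b_{im},\qquad m=1,\ldots,n.
\label{cert}
\end{equation}
Call the arrow $i\to j$ \emph{blocked} if, for some $l$, all the $Z_m$
are positive. A blocked arrow is not a handover, since a vector $u$ as in
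(\ref{handover}) would give $0<\sum_mZ_mu_m=(Bu)_l\le0$. The coefficient
of $h$ in $Z_m$ is

\begin{center}
\begin{tabular}{cccc}
$m=i$ & $m=j$ & $m=l$ & other $m$\\
\hline\hline
$\lambda-1$ & $A-1$ & $A+\lambda$ & $A+\lambda-1$
\end{tabular}
\end{center}

\noindent and is always positive. Consequently every handover at any
$h\ge h_0$ is an unblocked arrow at $h_0$. It remains to exclude cycles
of unblocked arrows.

Call an unblocked arrow \emph{exceptional} if it is not fast. An
exceptional arrow $i\to j$ has a \emph{witness}, namely a site $l$ with
$b_{li}>\lambda b_{ji}$. For this site $i\to l$ is an arrow and $Z_i>0$.
Therefore the event
\begin{displaymath}
E_{ijl}=\{Z_m\le0\textrm{ for some } m\ne i\}
\end{displaymath}
occurs. This event depends only on rows $i$, $j$ and $l$ of $B$.

Condition on the arrows $i\to j$ and $i\to l$, and possibly on one more
arrow $i'\to i$ with $i'\notin\{i,j,l\}$. We claim that for some
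$\omega=\omega(\lambda)>0$ and all large $n$,
\begin{equation}
\Prob(E_{ijl}\mid\textrm{these arrows})\le n^{-\omega}.
\label{rare}
\end{equation}
For $m\notin\{i,j,l,i'\}$, the variable $Z_m$ is normal, with mean
$(A+\lambda-1)h_0$ and variance $A^2+\lambda^2+1\le A^2+5$. The choice of
$A$ gives $(A+\lambda-1)^2\ge A^2+6$. All these $m$ together thus
contribute at most
\begin{displaymath}
n\exp\Big(-\frac{h_0^2}{2}\,\frac{A^2+6}{A^2+5}\Big)
=n^{-1/(A^2+5)+o(1)}.
\end{displaymath}
For $m=j$ and $m=l$, $Z_m$ is normal with a fixed variance and a mean
that is a fixed positive multiple of $h_0$. Each contributes at most a
negative power of $n$. Lastly,
\begin{displaymath}
Z_{i'}=(\lambda-1)h_0+(\xi_{li'}-\lambda\xi_{ji'})-A\,b_{ii'} .
\end{displaymath}
This is positive unless $\lambda\xi_{ji'}-\xi_{li'}$ or $Ab_{ii'}$ is at
least $(\lambda-1)h_0/2$. By (\ref{tail}), each of these events has
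conditional probability at most a negative power of $n$. This proves
(\ref{rare}).

\paragraph{Exceptional arrows along a path.} Fix an integer
$N>1/\omega$. We show that for every fixed $R$, with high probability,
no path of $R$ arrows contains more than $2N$ exceptional ones. The
point is that $N$ does not depend on $R$.

Suppose a path contains $2N+1$ exceptional arrows, and choose a witness
for each. The arrows to the witnesses are distinct and are not on the
path. Together with the path they make $R+2N+1$ arrows, while the path
has $R+1$ sites. By sparseness we may assume that at least $2N$ distinct
witnesses lie off the path. Of $2N$ arrows with these distinct witnesses,
at least $N$ have positions of the same parity along the path. Their
triples $\{i,j,l\}$ are disjoint.

The path and these $N$ witnesses form a tree with $R+N+1$ sites and
$R+N$ arrows. Given the arrows of a specified tree, the $N$ events
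$E_{ijl}$ are independent, since they use disjoint rows. The only
conditioned entries in rows $i,j,l$ are $b_{ji}$, $b_{li}$ and, if $i$
has a predecessor $i'$ on the path, $b_{ii'}$. Hence (\ref{rare})
applies to each event. The expected number of such configurations is at
most
\begin{displaymath}
\binom RN\,n^{R+N+1}\,p^{R+N}\,n^{-\omega N}=O(n^{1-\omega N})\to0 .
\end{displaymath}

\paragraph{Long cycles.} Consider a cycle of $k>R$ unblocked arrows.
Averaging the last bound over its $k$ paths of $R$ consecutive arrows
shows that at most $2Nk/R$ of its arrows are not fast. The arrows of a
cycle start at different sites, so whether they are present, and whether
they are fast, is decided by independent columns. For $0<\theta<1$,
weight each arrow that is not fast by $\theta$. The expected number of
cycles of length $k$ with at most $2Nk/R$ such arrows is then at most
\begin{displaymath}
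n^k\,\theta^{-2Nk/R}\,(\pi_\lambda+\theta p)^k .
\end{displaymath}
Choose $\theta$ and $\zeta$ with $q_\lambda+\theta c<\zeta<1$. For all
large $R$ and $n$ this bound is at most $\zeta^k$, whatever the value of
$k$. So a cycle of more than $R$ unblocked arrows exists with probability
at most $\zeta^R/(1-\zeta)+o(1)$.

\paragraph{Short cycles.} Let $3\le k\le R$, and suppose that a cycle of
length $k$ contains an exceptional arrow. A witness on the cycle would
give $k+1$ arrows on $k$ sites, which sparseness excludes. By
(\ref{rare}), the expected number of such cycles with a witness off the
cycle is at most $c^{k+1}n^{-\omega}$. With high probability, then, every
cycle of between $3$ and $R$ unblocked arrows consists of fast arrows.
The expected number of cycles of these lengths that consist of fast
arrows, but are not succession cycles, is at most
\begin{displaymath}
\sum_{k=3}^R\frac{n^k}{k}\,(\pi_\lambda^k-\pi_1^k)\ \le\
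\log\frac{1-q}{1-q_\lambda}+o(1).
\end{displaymath}

When $h_*\le h_0$ there are no reciprocal pairs and no succession cycles.
Collecting the estimates and applying (A), we find that the implication
in (C) fails with probability at most
\begin{displaymath}
\frac{\zeta^R}{1-\zeta}+\log\frac{1-q}{1-q_\lambda}+o(1).
\end{displaymath}
The implication itself involves neither $R$ nor $\lambda$. Letting
$n\to\infty$, then $R\to\infty$, and then $\lambda\to1$ proves (C).

\subsection{Below the transition}

The converse statement is as follows.

\begin{quote}
{\bf (D)} \emph{With high probability, if $h_*>h_0$ then for every
$h\le h_0$ a nonempty open set of orbits does not converge to a
monopoly.}
\end{quote}

Put $h_1=h_0-h_0^{-3/4}$. Then $nQ(h_1)\sim c\exp(h_0^{1/4})$, which grows
faster than $\log n$. The expected number of sites with no invader at
$h_1$ is $n(1-Q(h_1))^{n-1}\to0$. So with high probability no positive
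solution converges to a monopoly for any $h\le h_1$. We are left with
$h_1\le h\le h_0$, and treat the two obstructions in turn.

\paragraph{Reciprocal pairs.} Condition on $i$ and $j$ forming a
reciprocal pair at $h_0$. The variables $h_0b_{ij}$ and $h_0b_{ji}$
converge to independent exponentials, so the share $x_i$ in (\ref{duo})
is asymptotically uniform on $[0,1]$. For $0<\eta<1/2$ it lies in
$[\eta,1-\eta]$ with probability $1-2\eta+o(1)$, and in that case
$x_i^2+x_j^2\le1-\eta$.

As $h$ decreases from $h_0$, the duopoly moves along a segment toward
$(1/2,1/2)$. By linearity, (\ref{duostable}) holds for all
$h\in[h_1,h_0]$ if its left side is less than $h_1$ at both ends of this
segment. Given $\xi_{ij}$ and $\xi_{ji}$, the left side at either end is
a centered normal variable of variance at most $1-\eta$. The probability
of a failure for some $l$ is at most
\begin{displaymath}
2n\exp\Big(-\frac{h_1^2}{2(1-\eta)}\Big)\to0 .
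\end{displaymath}
Now $\eta$ is arbitrary and $\E X_2$ is bounded. So with high probability
every reciprocal pair at $h_0$ gives a stable duopoly throughout
$[h_1,h_0]$, and its basin contains the required open set.

\paragraph{Succession cycles.} Because $\E X_k\le\bar q^{\,k}$, cycles
longer than a fixed $R$ can be discarded at a cost in probability that
vanishes as $R\to\infty$. The expected number of all cycles of length at
most $R$ is bounded. It is therefore enough to condition on the arrows of
a given cycle $1\to\cdots\to k\to1$, $3\le k\le R$, and to bound the
conditional probability that one of the following properties fails at a
given position $r$.

\begin{enumerate}
\item[(a)] $\xi_{r+1,r}\le h_0+h_0^{-3/4}$. By (\ref{tail}), this fails
with probability at most $\exp(-h_0^{1/4})$.

\item[(b)] $|\xi_{lr}-\xi_{r+1,r}|>h_0^{-9/8}$ for all $l\ne r,r+1$. This
fails with probability at most
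$2n\,h_0^{-9/8}\varphi(h_0-h_0^{-9/8})=O(h_0^{-1/8})$.

\item[(c)] Every $l\neq r+1$ with $\xi_{l,r+1}>h_1$ satisfies $l\ne r$ and
$|\xi_{lr}|\le\sqrt{h_0}/3$. The only conditioned entry involved here is
$\xi_{r+2,r+1}$, so this fails with probability at most
$Q(h_1)+2(1+nQ(h_1))\,e^{-h_0/18}$.
\end{enumerate}

\noindent All three bounds tend to zero. In addition, with high
probability all $|\xi_{lm}|\le3h_0/2$, since $2n^2e^{-9h_0^2/8}\to0$.

Take a succession cycle with these properties, let $n$ be large, and
evaluate $B$ at any $h\in[h_1,h_0]$. Then $h\ge1000$ and all
$|b_{lm}|\le3h$. By (a), $0<a_r\le2h_0^{-3/4}\le1$. Since $r+1=\psi(r)$,
property (b) gives
\begin{displaymath}
b_{lr}\le a_r-h_0^{-9/8}\le(1-2/\sqrt h)\,a_r\qquad(l\ne r,r+1),
\end{displaymath}
where the second inequality holds because $a_r/\sqrt h=O(h_0^{-5/4})$.
Property (c) gives the last line of (\ref{cyc}). Thus (B) applies, and
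(D) is proved.

\subsection{The critical window}

We can now assemble the main result. The function $F$ decreases
continuously from $1$ to $0$, and
\begin{displaymath}
h_0(c)=h_0(1)-\frac{\log c+o(1)}{\sqrt{2\log n}} .
\end{displaymath}
Given $\varepsilon,\eta>0$, choose finitely many values $c_1<\cdots<c_M$
with $\log(c_{m+1}/c_m)<\varepsilon$ and $F(c_1)-F(c_M)>1-\eta$. By
(\ref{poisson}), with probability at least $1-\eta-o(1)$ there is an $m$
with $h_0(c_{m+1})<h_*\le h_0(c_m)$. For large $n$ this interval is
shorter than $\varepsilon/\sqrt{\log n}$. Statements (C) and (D) hold
simultaneously at the $M$ chosen values with high probability. Using (C)
at the upper end of the interval and (D) at the lower end proves (I),
since $\eta$ is arbitrary.

By (\ref{poisson}), $\sqrt{2\log n}\,(h_*-h_0(1))$ has a continuous
limiting distribution. Its distribution function therefore converges
uniformly, which is the first half of (II). It also follows that
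$\sup_h\Prob(|h_*-h|\le\varepsilon/\sqrt{\log n})$ tends to zero when
$n\to\infty$ and then $\varepsilon\to0$. Together with (I), this gives
the second half.

The proof also tells us what an inspection of the equilibria would find
at $h_0$. With high probability, a reciprocal pair gives a stable
duopoly, while in the absence of such a pair the weights (\ref{weights})
exist. In the latter case (\ref{logbound}), which uses only the weights,
prevents any equilibrium other than a monopoly from attracting a set of
positive volume, since $J$ would grow linearly on its basin. The three
possibilities for the shares are as follows.

\begin{center}
\begin{tabular}{lc}
behavior at $h_0(c)$ & limiting probability\\
\hline\hline
a stable duopoly exists & $1-e^{-c^2/2}$\\[4pt]
the only stable equilibria are monopolies, & \\
\quad but an open set of orbits turns over forever & $e^{-c^2/2}-F(c)$\\[4pt]
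the market is winner-take-all & $F(c)$
\end{tabular}
\end{center}

\noindent The middle entry is positive for every $c>0$. Thus the finding
that only monopolies are stable does not establish that a winner will
emerge. Nor is it necessary for all monopolies to be stable. By the
independence of the columns, the stable fraction at $h_0(c)$ tends to
$e^{-c}$. All $n$ are stable with probability $(1-Q(h))^{n(n-1)}$, which
becomes appreciable only at $h\sim2\sqrt{\log n}$.

\subsection{Correlated competition}

Two sites with similar services may put similar pressure on each other.
To allow for this, let the pairs $(\xi_{ij},\xi_{ji})$, $i<j$, be
independent standard bivariate normal vectors with a fixed correlation
$\rho\in(0,1]$. Let $Q_2(h)$ be the probability that both members of a
pair exceed $h$. It equals $Q(h)$ if $\rho=1$, and otherwise it is
asymptotic to a constant times $h^{-2}e^{-h^2/(1+\rho)}$.

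Fix $\Lambda>0$ and now define $h_0$ by $\binom n2Q_2(h_0)=\Lambda$. The
number of reciprocal pairs is binomial, and vanishes with probability
$e^{-\Lambda}+o(1)$. We have $h_0^2\sim2(1+\rho)\log n$, so
$nQ(h_0)\to0$. The arrows of a cycle of length at least three are still
independent, and the expected number of such cycles is at most
$\sum_{k\ge3}(nQ(h_0))^k\to0$. With high probability, then, a market
without reciprocal pairs has no cycles at all. The construction in
section 5.2 supplies the weights, and (A) applies for every $h\ge h_0$.

For the converse, define $h_1$ by $nQ(h_1)=2\log n$. With high
probability every site has an invader for all $h\le h_1$. Given a
reciprocal pair at $h_0$, the density of $(h_0b_{ij},h_0b_{ji})$ converges
for $\rho<1$ to a multiple of $e^{-(v+v')/(1+\rho)}$. The duopoly share
is thus again asymptotically uniform, and for $\rho=1$ it equals $1/2$.
The variables $\xi_{li}$ and $\xi_{lj}$ are independent of each other and
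of this pair, and $h_1^2\sim2\log n$. So the argument of section 5.3 gives
a stable duopoly on all of $[h_1,h_0]$.

Multiplying $\Lambda$ by $e^a$ lowers $h_0$ by
$((1+\rho)a+o(1))/(2h_0)$, so the argument of section 5.4 carries over.
For positively correlated competition, (I) and (II) therefore hold with
\begin{displaymath}
h_*=\max_{i<j}\min(\xi_{ij},\xi_{ji})\sim\sqrt{2(1+\rho)\log n}
\end{displaymath}
in probability, and with $\exp\big(-\binom n2Q_2(h)\big)$ in place of
$F(nQ(h))$.

\section{Conclusion}

We have shown that the range of complicated behavior seen by Maurer and
Huberman has a sharp upper edge when the number of sites is large. For
independent competition strengths it lies at
$\bar\gamma-1\sim\sigma\sqrt{2\log n}$. Its position in a given market is
set by (\ref{hstar}), and its distribution across markets by
(\ref{law}). Beyond it, shared equilibria, limit cycles, heteroclinic
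cycles and chaotic sets together attract only a set of initial conditions
of measure zero.

For electronic markets this means that the level of competition needed to
guarantee a winner grows with the variability of the competition, and
slowly with the number of sites. Close to the edge, the last obstacle to
a winner is a single pair or a short cycle of sites, however large the
market.

The limit law is asymptotic, and we have not given a rate of convergence.
The errors in our estimates decay only logarithmically in $n$, so the law
should not be read as an accurate formula for small markets. Below the
edge we have shown that an open set of initial conditions avoids
monopoly, but not that this set is large. Its size, and the effect of
unequal growth rates and capacities on the transition, remain to be
determined.

\end{document}
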